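\documentclass[journal]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theorembodyfont{\rmfamily}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\bol}[1]{\mathbf{#1}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{A Short Proof of the Rate Region for Secret Key Agreement from Vector Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watanabe and Oohama proved that Gaussian auxiliary random variables attain the best trade-off between key rate and one-way public communication rate for vector Gaussian sources. We give a short proof of their theorem in full generality. One change of basis produces an enhanced receiver that serves for every communication rate. Given the eavesdropper's observation, the enhanced source splits into independent scalar sources, and the converse follows from Fano's inequality and the classical entropy power inequality. No KKT conditions, single-letter outer bound, or approximation of singular matrices is needed. The proof also gives a water-filling formula for the whole region.
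\end{abstract}

\begin{IEEEkeywords}
Entropy Power Inequality, Generalized Eigenvalues, Key Agreement, Vector Gaussian Sources, Water-Filling
\end{IEEEkeywords}

\section{Introduction}

Two parties who observe correlated sources can turn the correlation into a secret key by talking over a public channel \cite{maurer,ahlswede}. When the observations are analog, they must be quantized, and the rate of the public message limits how much of the correlation can be used. Csisz\'ar and Narayan \cite{csiszar} determined the trade-off between key rate and one-way communication rate for finite alphabets. Watanabe and Oohama treated scalar Gaussian sources in \cite{wo-scalar}. In \cite{wo} they expressed the region for vector Gaussian sources as an optimization over one covariance matrix. This last theorem is our subject.

The difficulty lies in the converse, because Bob may be better informed than Eve in some directions and worse informed in others. The proof in \cite{wo} starts from the single-letter bound of \cite{csiszar} and first assumes invertible observation matrices. For each boundary point, it verifies constraint qualifications for a nonconvex matrix program and derives the Karush--Kuhn--Tucker (KKT) conditions. It builds an enhanced receiver from the multipliers, following Weingarten {\em et al.}~\cite{weingarten}, and proves an extremal inequality for that receiver. A perturbation argument then removes the invertibility assumption.

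The later work known to us keeps this route or relies on its outcome. Xu and Cao \cite{xu-cao} extended the theorem to a model with an additional private link, again by KKT conditions, enhancement and extremal inequalities. Liu, Cuff and Verd\'u \cite{lcv} obtained a water-filling formula for product sources. They showed that a Gaussian source can be put in product form exactly when two associated matrices commute. Without this condition they found the slope of the trade-off at zero rate, by a variant of enhancement.

In this paper, we show that the problem splits into scalar problems even when the source does not. It is enough to diagonalize the two conditional covariance matrices of Alice's source, given Bob's observation and given Eve's, and this is always possible. In that basis, we replace Bob by a receiver who holds Eve's observation and one further measurement of each coordinate on which Bob is better informed. Conditioning on Eve's observation leaves independent scalar sources, and the entropy power inequality (EPI) is applied to each of them, directly at block length $n$. The same argument extends the formula of \cite{lcv} to all vector Gaussian sources. It thereby solves the matrix program whose efficient solution was left open in \cite{wo}.

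The ingredients have precedents. Bustin {\em et al.}~\cite{bustin} used generalized eigenvectors to construct an explicit enhanced MIMO wiretap channel. The conditional covariance of our enhanced receiver is the ``minimum of two matrices'' of Zahedi {\em et al.}~\cite{zahedi}. Sheelo, Golan and Pakman \cite{sheelo} recently used an equivalent receiver to compute Gaussian unique information, and they noted that the answer equals the key capacity of \cite{wo} at unlimited rate. The last step of our converse is a standard argument of Gaussian source coding; compare Oohama \cite{oohama} and the water-filling solution of Tian and Chen \cite{tian}. Our contribution is the observation that this one receiver gives a tight bound at every finite rate, and the proof that results.

Section \ref{sec:formulation} defines the problem, and Section \ref{sec:main} states the results and evaluates two examples. The proofs are in Sections \ref{sec:proof} and \ref{sec:water}, and Section \ref{sec:conclusion} concludes. The standard coding argument for the direct part, which \cite{wo} quotes from \cite{wo-scalar}, is given in full in the Appendix. Thus the EPI is the only result beyond elementary facts that we use without proof.

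\section{Problem Formulation}
\label{sec:formulation}

Alice, Bob and Eve observe $n$ i.i.d.\ copies $X^n$, $Y^n$ and $Z^n$ of a centered Gaussian triple $(X,Y,Z)$ with positive definite covariance. The vector $X$ has dimension $m$ and covariance $\Sigma_x$; the dimensions of $Y$ and $Z$ are arbitrary. After invertible linear maps of $Y$ and $Z$,
\begin{equation*}
Y = BX + W_y, \qquad Z = EX + W_z,
\end{equation*}
where each of $W_y$ and $W_z$ has law ${\cal N}(0,I)$ and the pair is independent of $X$. Nothing is assumed about the ranks of $B$ and $E$. Logarithms are natural, $|A|$ is the determinant of a matrix $A$, and $\preceq$ is the positive semidefinite order.

A protocol consists of a public message $C_n \in {\cal C}_n$ and a key $S_n \in {\cal S}_n$, both functions of $X^n$ with finite range, together with Bob's estimate $S_n'$, a function of $(C_n,Y^n)$. Put
\begin{align*}
\varepsilon_n &:= \Pr\{S_n \neq S_n'\}, \\
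\nu_n &:= \log|{\cal S}_n| - H(S_n|C_n,Z^n).
\end{align*}
A pair $(R_p,R_k)$ is achievable if some sequence of protocols has $\varepsilon_n \to 0$, $\nu_n \to 0$, and
\begin{equation*}
\limsup_{n\to\infty} \frac{\log|{\cal C}_n|}{n} \le R_p, \qquad
\liminf_{n\to\infty} \frac{\log|{\cal S}_n|}{n} \ge R_k.
\end{equation*}
We write ${\cal R}$ for the set of achievable pairs, and $R_k(R_p)$ for the supremum of the key rates achievable with communication rate $R_p \ge 0$.

\section{Main Result}
\label{sec:main}

\subsection{Main Theorems}

For $0 \prec \Sigma_{x|u} \preceq \Sigma_x$, define
\begin{align*}
I_p(\Sigma_{x|u}) &:= \frac12 \log \frac{|\Sigma_x|}{|\Sigma_{x|u}|}
 - \frac12 \log \frac{|B\Sigma_x B^\top + I|}{|B\Sigma_{x|u}B^\top + I|}, \\
I_k(\Sigma_{x|u}) &:= \frac12 \log \frac{|B\Sigma_x B^\top + I|}{|B\Sigma_{x|u}B^\top + I|} \\
&\qquad - \frac12 \log \frac{|E\Sigma_x E^\top + I|}{|E\Sigma_{x|u}E^\top + I|}.
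\end{align*}

\begin{theorem}[Watanabe and Oohama \cite{wo}]
\label{thm:wo}
Let ${\cal R}_G$ consist of the pairs with $R_p \ge I_p(\Sigma_{x|u})$ and $R_k \le I_k(\Sigma_{x|u})$ for some $0 \prec \Sigma_{x|u} \preceq \Sigma_x$. Then ${\cal R} = {\cal R}_G$.
\end{theorem}

The aligned case \cite[Theorem 2]{wo} is the instance in which $B$ and $E$ are invertible, and it needs no separate treatment here.

We prove Theorem \ref{thm:wo} together with a scalar description of the region. The inverses of the conditional covariance matrices of $X$ given $Y$ and given $Z$ are
\begin{equation*}
P_y := \Sigma_x^{-1} + B^\top B, \qquad P_z := \Sigma_x^{-1} + E^\top E.
\end{equation*}
Let $\phi_1 \ge \cdots \ge \phi_m > 0$ be the roots of $|P_y - \phi P_z| = 0$. Put $\beta_i := \max\{\phi_i - 1, 0\}$ and
\begin{equation*}
g_i(r) := \frac12 \log\left(1 + \beta_i(1 - e^{-2r})\right), \qquad r \ge 0.
\end{equation*}

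\begin{theorem}
\label{thm:scalar}
Let ${\cal R}_S$ consist of the pairs with
\begin{equation*}
R_p \ge \sum_{i=1}^m r_i, \qquad R_k \le \sum_{i=1}^m g_i(r_i)
\end{equation*}
for some $r_1,\ldots,r_m \ge 0$. Then ${\cal R} = {\cal R}_S$.
\end{theorem}

The best choice of the $r_i$ gives the following formula, which was proved for product sources in \cite{lcv}.

\begin{corollary}
\label{cor:water}
If $\beta_1 = 0$, then $R_k(R_p) = 0$ for all $R_p \ge 0$. Otherwise, the graph of $R_k(R_p)$ is traced by
\begin{align}
R_p &= \frac12 \sum_{i:\,\beta_i > \mu} \log \frac{\beta_i(1+\mu)}{\mu(1+\beta_i)}, \label{eq:water-p}\\
R_k &= \frac12 \sum_{i:\,\beta_i > \mu} \log \frac{1+\beta_i}{1+\mu}, \label{eq:water-k}
\end{align}
for $0 < \mu \le \beta_1$.
\end{corollary}

Letting $\mu \to 0$ recovers the unlimited-rate key capacity $\frac12\sum_{i:\,\phi_i>1}\log\phi_i$ stated in \cite{wo}.

\subsection{Numerical Examples}

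The two curves computed numerically in \cite{wo} now have closed forms. Both examples have $\Sigma_x = 2I$ and $B = [\,1~~0.5\,]$.

For $E = [\,0.7~~0.35\,]$, the roots are $140/89$ and $1$. For $E = [\,0.5~~1\,]$, they solve $14\phi^2 - 37\phi + 14 = 0$, so that $\phi_1 = (37+3\sqrt{65})/28$ and $\phi_2 < 1$. In both cases
\begin{equation*}
R_k(R_p) = \frac12 \log\left(\phi_1 - (\phi_1 - 1)e^{-2R_p}\right),
\end{equation*}
with limits of about $0.23$ and $0.39$ nats respectively. The second source does not satisfy the commutativity condition of \cite{lcv}.

\section{Proof of Theorems \ref{thm:wo} and \ref{thm:scalar}}
\label{sec:proof}

Both theorems follow from the inclusions
\begin{equation*}
{\cal R}_S \subset {\cal R}_G \subset {\cal R} \subset {\cal R}_S.
\end{equation*}
The first two form the direct part, and the third is the converse.

We begin by choosing a basis. For invertible $A$, replace $X$, $B$, $E$ and $\Sigma_{x|u}$ by $AX$, $BA^{-1}$, $EA^{-1}$ and $A\Sigma_{x|u}A^\top$. This preserves ${\cal R}$ and ${\cal R}_G$. It sends $P_y$ to $A^{-\top}P_yA^{-1}$ and $P_z$ to $A^{-\top}P_zA^{-1}$, so it also preserves the $\phi_i$. Take $A = OP_z^{1/2}$, where the orthogonal matrix $O$ diagonalizes $P_z^{-1/2}P_yP_z^{-1/2}$. We may then assume that
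\begin{equation}
\label{eq:basis}
P_z = I, \qquad P_y = \diag(\phi_1,\ldots,\phi_m).
\end{equation}
The matrix $\Sigma_x$ need not be diagonal in this basis.

\subsection{Direct Part}

We use the following known coding result \cite{csiszar,wo-scalar}, which is proved in the Appendix.

\begin{proposition}
\label{prop:coding}
Let $Q \succeq 0$ and $U = Q^{1/2}X + W_u$, where $W_u \sim {\cal N}(0,I)$ is independent of $(X,Y,Z)$. Every pair with $R_p \ge I(U;X) - I(U;Y)$ and $R_k \le I(U;Y) - I(U;Z)$ is achievable.
\end{proposition}

The formula $\Sigma_{x|u} = (\Sigma_x^{-1} + Q)^{-1}$ is a bijection between the matrices $Q \succeq 0$ and the matrices $0 \prec \Sigma_{x|u} \preceq \Sigma_x$. It gives the conditional covariance of $X$ given $U$, so the two bounds in Proposition \ref{prop:coding} are $I_p(\Sigma_{x|u})$ and $I_k(\Sigma_{x|u})$. Hence ${\cal R}_G \subset {\cal R}$.

Next, apply the identity $|BKB^\top + I| = |K|\,|K^{-1} + B^\top B|$, and its analogue for $E$, with $K = \Sigma_x$ and $K = \Sigma_{x|u}$. We obtain
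\begin{equation}
\label{eq:precision}
I_p = \frac12 \log \frac{|P_y + Q|}{|P_y|}, \quad
I_p + I_k = \frac12 \log \frac{|P_z + Q|}{|P_z|}.
\end{equation}
Given $r_1,\ldots,r_m \ge 0$, let $Q$ be diagonal, with entries $q_i = \phi_i(e^{2r_i} - 1)$ if $\phi_i > 1$ and $q_i = 0$ otherwise. By Eqs.~(\ref{eq:basis}) and (\ref{eq:precision}),
\begin{align*}
I_p &= \frac12 \sum_i \log(1 + q_i/\phi_i) \le \sum_i r_i, \\
I_k &= \frac12 \sum_i \log \frac{1 + q_i}{1 + q_i/\phi_i} = \sum_i g_i(r_i).
\end{align*}
Hence ${\cal R}_S \subset {\cal R}_G$. \qed

\subsection{Converse Part}

We need the EPI in the following form.

\begin{proposition}[\cite{stam,blachman,bergmans}]
\label{prop:epi}
Let $\bol{G}$ be a random vector in $\mathbb{R}^n$ with finite second moment and finite $h(\bol{G}|V)$. If $\bol{N} \sim {\cal N}(0,I)$ is independent of $(\bol{G},V)$ and $\beta \ge 0$, then
\begin{equation*}
e^{\frac2n h(\sqrt{\beta}\,\bol{G} + \bol{N}|V)} \ge \beta\, e^{\frac2n h(\bol{G}|V)} + 2\pi e.
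\end{equation*}
\end{proposition}

This is the classical EPI for each value of $V$, followed by Jensen's inequality for the convex function $t \mapsto \log(\beta e^t + 2\pi e)$.

Fix a sequence of protocols achieving $(R_p,R_k)$. Step 1 constructs the enhanced receiver, Step 2 bounds the two rates by mutual informations, and Step 3 compares these coordinate by coordinate.

\smallskip
\noindent{\em Step 1:}
Let $D := \diag(\sqrt{\beta_1},\ldots,\sqrt{\beta_m})$ and
\begin{equation*}
G := X - \mathbb{E}[X|Z], \qquad T := DG + N,
\end{equation*}
where $N \sim {\cal N}(0,I)$ is independent of $(X,Y,Z)$. Since $P_z = I$, the vector $G$ is standard Gaussian. Thus the $m$ coordinate pairs of $(G,T)$ are independent of each other and of $Z$.

We claim that Bob's observation can be simulated from $(Z,T)$. This pair determines
\begin{equation*}
\begin{bmatrix} Z \\ T + D\,\mathbb{E}[X|Z] \end{bmatrix} = FX + W,
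\quad F := \begin{bmatrix} E \\ D \end{bmatrix},
\end{equation*}
where $W = (W_z,N)$ is standard Gaussian and independent of $X$. By Eq.~(\ref{eq:basis}),
\begin{equation*}
B^\top B - E^\top E = P_y - P_z \preceq D^2,
\end{equation*}
that is, $\|Bx\| \le \|Fx\|$ for all $x$. So $Fx \mapsto Bx$ is a well-defined linear contraction on the range of $F$. Extending it by zero on the orthogonal complement gives $B = LF$ with $LL^\top \preceq I$. With independent noise $W' \sim {\cal N}(0, I - LL^\top)$, the vector $Y' := L(FX + W) + W'$ has the same joint law with $X$ as $Y$ has. This proves the claim.

Running Bob's decoder on $C_n$ and the simulated block recovers $S_n$ with error probability $\varepsilon_n$. By Fano's inequality,
\begin{equation}
\label{eq:fano}
H(S_n|C_n,Z^n,T^n) \le \eta_n := \log 2 + \varepsilon_n \log|{\cal S}_n|.
\end{equation}

\smallskip
\noindent{\em Step 2:}
Put $V := (S_n,C_n,Z^n)$. The definition of $\nu_n$ and Eq.~(\ref{eq:fano}) give
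\begin{align}
\log|{\cal S}_n| - \nu_n - \eta_n &\le I(S_n;T^n|C_n,Z^n) \nonumber\\
&\le I(V;T^n). \label{eq:key}
\end{align}
Since $Z^n$ is independent of $(G^n,T^n)$, Eq.~(\ref{eq:fano}) also gives
\begin{align}
I(V;G^n|T^n) &= I(S_n,C_n;G^n|Z^n,T^n) \nonumber\\
&\le H(S_n,C_n|Z^n,T^n) \nonumber\\
&\le \log|{\cal C}_n| + \eta_n. \label{eq:public}
\end{align}

\smallskip
\noindent{\em Step 3:}
Let $\bol{G}_i,\bol{T}_i,\bol{N}_i \in \mathbb{R}^n$ collect the $i$th coordinates of $G^n,T^n,N^n$, so that $\bol{T}_i = \sqrt{\beta_i}\,\bol{G}_i + \bol{N}_i$. Put $V_i := (V,\bol{T}_1,\ldots,\bol{T}_{i-1})$ and
\begin{equation*}
k_i := \frac1n I(V_i;\bol{T}_i), \qquad r_i := \frac1n I(V_i;\bol{G}_i|\bol{T}_i).
\end{equation*}
The noise $\bol{N}_i$ is independent of $(\bol{G}_i,V_i)$, so
\begin{equation*}
n(k_i + r_i) = I(V_i;\bol{G}_i).
\end{equation*}
This is at most $H(S_n,C_n) < \infty$, because the other components of $V_i$ are jointly independent of $\bol{G}_i$. The pairs $(\bol{G}_i,\bol{T}_i)$ are independent, so the chain rule yields
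\begin{align}
I(V;T^n) &= \sum_i I(V_i;\bol{T}_i) = n \sum_i k_i, \label{eq:chain-k}\\
I(V;G^n|T^n) &\ge \sum_i \left[ h(\bol{G}_i|\bol{T}_i) - h(\bol{G}_i|\bol{T}_i,V_i) \right] \nonumber\\
&= n \sum_i r_i. \label{eq:chain-r}
\end{align}

Now insert
\begin{align*}
h(\bol{T}_i|V_i) &= \tfrac n2 \log\left(2\pi e(1+\beta_i)\right) - nk_i, \\
h(\bol{G}_i|V_i) &= \tfrac n2 \log(2\pi e) - n(k_i + r_i)
\end{align*}
into Proposition \ref{prop:epi}. The result is
\begin{equation*}
(1+\beta_i)e^{-2k_i} \ge \beta_i e^{-2k_i - 2r_i} + 1,
\end{equation*}
which says exactly that $k_i \le g_i(r_i)$. Together with Eqs.~(\ref{eq:key})--(\ref{eq:chain-r}), this gives
\begin{align*}
(1-\varepsilon_n)\log|{\cal S}_n| &\le n\sum_i g_i(r_i) + \nu_n + \log 2, \\
n\sum_i r_i &\le \log|{\cal C}_n| + \eta_n.
\end{align*}
The functions $g_i$ are bounded, so the first line shows that $\log|{\cal S}_n| = O(n)$ and $\eta_n = o(n)$. By the second line, the nonnegative vector $(r_1,\ldots,r_m)$, which depends on $n$, stays bounded. Dividing by $n$ and passing to a convergent subsequence gives $(R_p,R_k) \in {\cal R}_S$. \qed

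\begin{remark}
Eq.~(\ref{eq:precision}) explains why the enhancement costs nothing. The rates depend on the source only through $P_y$ and $P_z$. Replacing $Y$ by $(Z,T)$ raises each diagonal entry $\phi_i$ of $P_y$ to $\max\{\phi_i,1\}$. This changes only coordinates with $\phi_i < 1$, and on those our $Q$ vanishes. In \cite{wo}, the corresponding fact is obtained from complementary slackness, separately at each boundary point.
\end{remark}

\section{Proof of Corollary \ref{cor:water}}
\label{sec:water}

If $\beta_1 = 0$, every $g_i$ vanishes. Otherwise, fix $0 < \mu \le \beta_1$. The derivative
\begin{equation*}
g_i'(r) = \frac{\beta_i}{(1+\beta_i)e^{2r} - \beta_i}
\end{equation*}
is nonincreasing and equals $\beta_i$ at $r = 0$. Hence $g_i(r) - \mu r$ is maximized at $r_i = 0$ if $\beta_i \le \mu$. If $\beta_i > \mu$, the maximizer satisfies
\begin{equation*}
e^{2r_i} = \frac{\beta_i(1+\mu)}{\mu(1+\beta_i)}, \qquad
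g_i(r_i) = \frac12 \log \frac{1+\beta_i}{1+\mu}.
\end{equation*}
Thus the pair in Eqs.~(\ref{eq:water-p}) and (\ref{eq:water-k}) maximizes $R_k - \mu R_p$ over ${\cal R}_S = {\cal R}$, and so it lies on the graph of $R_k(R_p)$. As $\mu$ decreases from $\beta_1$ to $0$, Eq.~(\ref{eq:water-p}) increases continuously from $0$ to infinity, so the whole graph is obtained. \qed

\section{Conclusion}
\label{sec:conclusion}

We proved the theorem of Watanabe and Oohama by one simultaneous diagonalization and one use of the EPI per coordinate. The proof shows that every vector Gaussian source has the same rate region as a family of independent scalar sources with signal-to-noise ratios $\beta_i$ and no eavesdropper observation. It is natural to ask whether the model with a private link in \cite{xu-cao} admits a similar reduction.

\appendices
\section{Proof of Proposition \ref{prop:coding}}

The argument combines three standard tools, and no novelty is claimed for it. They are rejection sampling from a shared codebook \cite{harsha}, random binning \cite{slepian}, and privacy amplification by collision probability \cite{bennett}.

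Write $\alpha_x,\alpha_y,\alpha_z$ for $I(U;X),I(U;Y),I(U;Z)$, and note that $\alpha_x \ge \alpha_y$. If $\alpha_y \le \alpha_z$, a constant message and key suffice. Otherwise, fix $0 < \delta < (\alpha_y - \alpha_z)/7$.

Below, $u,x,y,z$ denote blocks of length $n$, and $p$ denotes the densities of $(U^n,X^n,Y^n,Z^n)$. Put $\imath(u;x) := \log(p(u|x)/p(u))$, and define $\imath(u;y)$ and $\imath(u;z)$ likewise. Let ${\cal A}$ be the set of $(u,x,y,z)$ for which these three numbers are within $n\delta$ of $n\alpha_x$, $n\alpha_y$ and $n\alpha_z$ respectively. Under $p$, each is a sum of $n$ i.i.d.\ quadratic polynomials in Gaussian variables. Markov's inequality for the fourth central moment shows that ${\cal A}$ has probability $1 - O(n^{-2})$.

\smallskip
\noindent{\em The code:}
Set $\tau := e^{-n(\alpha_x + \delta)}$, $M := \lceil e^{n(\alpha_x + 2\delta)} \rceil$, and
\begin{equation*}
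|{\cal C}_n| := \lceil e^{n(\alpha_x - \alpha_y + 4\delta)} \rceil, \quad
|{\cal S}_n| := \lceil e^{n(\alpha_y - \alpha_z - 7\delta)} \rceil.
\end{equation*}
For $j = 1,\ldots,M$, draw a codeword $\bol{U}_j \sim p(u)$, a uniform threshold $\Theta_j \in [0,1]$, and a uniform label $(c_j,s_j) \in {\cal C}_n \times {\cal S}_n$, all independently.

Alice takes the first index $J$ with $\Theta_J \le \tau e^{\imath(\bol{U}_J;X^n)}$, or $J = 1$ if there is none. She sets $(C_n,S_n) = (c_J,s_J)$. Bob outputs $s_j$ for the first $j$ with $c_j = C_n$ and $\imath(\bol{U}_j;Y^n) \ge n(\alpha_y - \delta)$, or a fixed value if there is none. For each realization of the code, both maps are deterministic.

\smallskip
\noindent{\em Typicality:}
Condition on the source blocks $(x,y,z)$. Each index passes Alice's test with probability at most $\tau$. Therefore, at every $u$ with $\tau e^{\imath(u;x)} \le 1$, the density of $\bol{U}_J$ is at least
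\begin{equation*}
\sum_{j=1}^M (1-\tau)^{j-1}\, \tau\, p(u|x) \ge (1 - e^{-\tau M})\, p(u|x).
\end{equation*}
The condition on $u$ holds throughout ${\cal A}$, and $\tau M \ge e^{n\delta}$. So the event ${\cal T} := \{(\bol{U}_J,X^n,Y^n,Z^n) \in {\cal A}\}$ satisfies $\Pr({\cal T}^c) = O(n^{-2})$, where the probability includes the choice of code.

\smallskip
\noindent{\em Reliability:}
On ${\cal T}$, Bob errs only if some $j \neq J$ passes his test. For fixed $j$, the codeword $\bol{U}_j$ is independent of $Y^n$, so $e^{\imath(\bol{U}_j;Y^n)}$ has mean one. The labels are independent of $J$, the codewords and the sources. By Markov's inequality and the union bound,
\begin{equation*}
\mathbb{E}[\varepsilon_n] \le \Pr({\cal T}^c) + \frac{M e^{-n(\alpha_y - \delta)}}{|{\cal C}_n|}
\le \Pr({\cal T}^c) + 2e^{-n\delta}.
\end{equation*}

\smallskip
\noindent{\em Secrecy:}
Fix the codewords $u_j$, the thresholds, and $Z^n = z$. Put $w_j := \Pr\{J = j, {\cal T} \mid z\}$ and $w := \sum_j w_j$. The ratio $p(u_j|X^n)/p(u_j|z)$ has conditional mean one. On $\{J = j\} \cap {\cal T}$ it is at least $1/\gamma$, where $\gamma := e^{-n(\alpha_x - \alpha_z - 2\delta)}$. Hence $w_j \le \gamma$.

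Let $\ell := |{\cal C}_n||{\cal S}_n|$, and suppose $w > 0$. Averaged over the labels, the collision probability of $(C_n,S_n)$ given $z$ and ${\cal T}$ is at most
\begin{equation*}
1/\ell + \sum_j (w_j/w)^2 \le 1/\ell + \gamma/w.
\end{equation*}
Entropy is at least minus the logarithm of the collision probability. Averaging over the labels and using Jensen's inequality, we get
\begin{align*}
\mathbb{E}[H(C_n,S_n|Z^n = z)]
&\ge w\, \mathbb{E}[H(C_n,S_n|Z^n = z, {\cal T})] \\
&\ge -w \log(1/\ell + \gamma/w) \\
&\ge w \log \ell - \ell\gamma.
\end{align*}
The final bound is trivial when $w = 0$. Now $\nu_n \le \log\ell - H(C_n,S_n|Z^n)$ and $\ell\gamma \le 4e^{-n\delta}$. Averaging over $z$, the codewords and the thresholds gives
\begin{equation*}
\mathbb{E}[\nu_n] \le \Pr({\cal T}^c)\log\ell + 4e^{-n\delta} = O(n^{-1}).
\end{equation*}

Since $\varepsilon_n$ and $\nu_n$ are nonnegative, some realization of the code has $\varepsilon_n + \nu_n = O(n^{-1})$. Thus $(\alpha_x - \alpha_y + 4\delta,\ \alpha_y - \alpha_z - 7\delta)$ is achievable. Letting $\delta$ tend to zero slowly enough with $n$ completes the proof. \qed

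\begin{thebibliography}{99}

\bibitem{maurer}
U.~Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inform. Theory}, vol.~39, no.~3, pp. 733--742, 1993.

\bibitem{ahlswede}
R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, part I: Secret sharing,'' \emph{IEEE Trans. Inform. Theory}, vol.~39, no.~4, pp. 1121--1132, 1993.

\bibitem{csiszar}
I.~Csisz\'ar and P.~Narayan, ``Common randomness and secret key generation with a helper,'' \emph{IEEE Trans. Inform. Theory}, vol.~46, no.~2, pp. 344--366, 2000.

\bibitem{wo-scalar}
S.~Watanabe and Y.~Oohama, ``Secret key agreement from correlated Gaussian sources by rate limited public communication,'' \emph{IEICE Trans. Fundamentals}, vol. E93-A, no.~11, 2010, arXiv:1001.3705.

\bibitem{wo}
S.~Watanabe and Y.~Oohama, ``Secret key agreement from vector Gaussian sources by rate limited public communication,'' \emph{IEEE Trans. Inform. Forensics Security}, vol.~6, no.~3, pp. 541--550, 2011, arXiv:1009.5760.

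\bibitem{weingarten}
H.~Weingarten, Y.~Steinberg, and S.~Shamai (Shitz), ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inform. Theory}, vol.~52, no.~9, pp. 3936--3964, 2006.

\bibitem{xu-cao}
Y.~Xu and D.~Cao, ``Secret key generation from vector Gaussian sources with public and private communications,'' 2020, arXiv:2004.05086.

\bibitem{lcv}
J.~Liu, P.~Cuff, and S.~Verd\'u, ``Key capacity for product sources with application to stationary Gaussian processes,'' \emph{IEEE Trans. Inform. Theory}, vol.~62, no.~2, pp. 984--1005, 2016, arXiv:1409.5844.

\bibitem{bustin}
R.~Bustin, R.~Liu, H.~V. Poor, and S.~Shamai (Shitz), ``An MMSE approach to the secrecy capacity of the MIMO Gaussian wiretap channel,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2009.

\bibitem{zahedi}
A.~Zahedi, J.~{\O}stergaard, S.~H. Jensen, P.~A. Naylor, and S.~Bech, ``Source coding in networks with covariance distortion constraints,'' 2015, arXiv:1504.01090.

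\bibitem{sheelo}
O.~Sheelo, T.~Golan, and A.~Pakman, ``Gaussian BROJA partial information decomposition in closed form,'' 2026, arXiv:2610.13464.

\bibitem{oohama}
Y.~Oohama, ``Gaussian multiterminal source coding,'' \emph{IEEE Trans. Inform. Theory}, vol.~43, no.~6, pp. 1912--1923, 1997.

\bibitem{tian}
C.~Tian and J.~Chen, ``Remote vector Gaussian source coding with decoder side information under mutual information and distortion constraints,'' \emph{IEEE Trans. Inform. Theory}, vol.~55, no.~10, pp. 4676--4680, 2009.

\bibitem{stam}
A.~J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Information and Control}, vol.~2, pp. 101--112, 1959.

\bibitem{blachman}
N.~M. Blachman, ``The convolution inequality for entropy powers,'' \emph{IEEE Trans. Inform. Theory}, vol.~11, no.~2, pp. 267--271, 1965.

\bibitem{bergmans}
P.~P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inform. Theory}, vol.~20, no.~2, pp. 279--280, 1974.

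\bibitem{harsha}
P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inform. Theory}, vol.~56, no.~1, pp. 438--449, 2010.

\bibitem{slepian}
D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inform. Theory}, vol.~19, no.~4, pp. 471--480, 1973.

\bibitem{bennett}
C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inform. Theory}, vol.~41, no.~6, pp. 1915--1923, 1995.

\end{thebibliography}

\end{document}
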